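\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\ELI}{\ensuremath{\mathcal{ELI}}}
\newcommand{\ELIb}{\ensuremath{\mathcal{ELI}_\bot}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\ind}{\mn{ind}}
\newcommand{\wt}{\mn{wt}}
\newcommand{\val}{\mn{val}}
\newcommand{\cost}{\mn{cost}}
\newcommand{\up}{{\uparrow}}

\title{The Size of Fitting \ELI{} Ontologies:\\
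Two Exponentials with Auxiliary Symbols, Three Without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large an ontology in the Horn description logic \ELI{} must be in order to fit positive and negative examples that consist of an ABox and a (union of) conjunctive queries. Grosser and Lutz showed that the existence of a fitting ontology is \textsc{ExpTime}-complete and is witnessed by a finite interpretation. They obtained no bound on the size of the ontology, and asked whether polynomial size suffices when auxiliary symbols are allowed. We show that for examples with $n$ atoms, the worst-case size of a smallest fitting ontology is $2^{2^{\Theta(n)}}$ with auxiliary symbols and $2^{2^{2^{\Theta(n)}}}$ without them. The worst-case size of a smallest witnessing interpretation is $2^{2^{\Theta(n)}}$. The upper bounds cover arbitrary unions of conjunctive queries, with or without the bottom concept. The lower bounds hold for a fixed signature, a fixed number of examples, and rooted tree-shaped queries.
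\end{abstract}

\section{Introduction}

A fitting problem asks for a formal object, such as a query or an ontology, that agrees with a set of labeled examples. Since the object is meant to be read or used afterwards, its size matters as much as its existence. The two can be far apart. For concepts of the description logic (DL) \ELI, existence is decidable in exponential time while a smallest fitting may be doubly exponential \cite{CDFL23}. The same gap appears when \EL- and \ELI-ontologies are fitted to examples that are interpretations \cite{HJLR25}.

In ontology-mediated querying, a natural example is a pair $(\Amc,q)$ of an ABox and a Boolean query. An ontology $\Omc$ fits if $\Amc\cup\Omc\models q$ holds for the positive examples and fails for the negative ones. This setting was introduced for $\mathcal{ALC}$ and $\mathcal{ALCI}$ in \cite{FGL25}. Grosser and Lutz \cite{GL26} then treated the Horn DLs \EL{} and \ELI, with and without $\bot$, for atomic queries (AQs), conjunctive queries (CQs), and unions of CQs (UCQs). For (U)CQs, their main theorem characterizes the existence of a fitting ontology by that of a certain finite interpretation, and for \ELI{} this leads to \textsc{ExpTime}-completeness. In all cases but one, they also construct fitting ontologies of polynomial size, using \emph{auxiliary symbols} that do not occur in the examples. The exception is \ELI{} with (U)CQs. There they obtain no bound, and ask whether polynomial size is again sufficient.

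In this article, we give an optimal quantitative version of their theorem. The answer to their question is negative by two exponentials: smallest fitting ontologies have worst-case size $2^{2^{\Theta(n)}}$, where $n$ is the number of atoms in the examples. The same bound is tight for the finite interpretation in the characterization. Without auxiliary symbols, the size is $2^{2^{2^{\Theta(n)}}}$. Thus no algorithm can write down a fitting ontology within the exponential time that suffices to decide whether there is one. We also prove exponential lower bounds for AQs and for \EL{} in the absence of auxiliary symbols. Table~\ref{tab} shows the resulting picture.

\begin{table}[t]
\centering
\begin{tabular}{lcc}\toprule
 & with auxiliary symbols & without\\\midrule
$\EL_{(\bot)}$ and $\ELI_{(\bot)}$, AQs & polynomial & exponential\\
$\EL_{(\bot)}$, rooted (U)CQs & polynomial & exponential\\
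$\ELI_{(\bot)}$, (U)CQs & $2^{2^{\Theta(n)}}$ & $2^{2^{2^{\Theta(n)}}}$\\\bottomrule
\end{tabular}
\caption{Worst-case size of a smallest fitting ontology, when one exists. The upper bounds in the first two rows are from \cite{GL26}. The exponential lower bounds and the last row are proved here.}
\label{tab}
\end{table}

For the upper bounds, we record at each element of a model after how many steps a simulation from a positive ABox breaks down, and we show how to keep these numbers small. Bounded ranks of this kind are central to Boja\'nczyk's work on finite models of two-way automata \cite{Boj02}, on which the algorithm of \cite{GL26} relies. To obtain a top exponent that is linear in $n$, we observe that the relevant sets of rank vectors are closed under minimum. Such relations have been studied in temporal constraint satisfaction \cite{BK10,BCW14}, and they admit only short chains.

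For the lower bounds, we use that a simulation can move both down and up in a tree. A fixed ABox can therefore drive a depth-first traversal of a binary tree of exponential depth. Each leaf of that tree doubles the size of any concept that detects the failure of the simulation.

The proofs of three auxiliary lemmas are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Description Logic and Queries}

A \emph{role} is a role name $r$ or its inverse $r^-$, with $(r^-)^-=r$. \emph{\ELIb-concepts} are formed by the rule
\[ C,D ::= \top\mid\bot\mid A\mid C\sqcap D\mid\exists R.C, \]
where $A$ is a concept name and $R$ a role. \ELI{} omits $\bot$, and $\EL_{(\bot)}$ omits inverse roles. An \emph{ontology} is a finite set of \emph{concept inclusions (CIs)} $C\sqsubseteq D$. An \emph{ABox} $\Amc$ is a finite set of assertions $A(a)$ and $r(a,b)$, and $\ind(\Amc)$ is its set of individuals. We also write $r^-(b,a)$ for $r(a,b)$. The semantics is the usual one \cite{BHLS17}, with standard names, and we view ABoxes as interpretations when convenient.

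The \emph{size} $\|\Omc\|$ of an ontology is its length as a string. We count a name as one symbol; writing names in binary affects none of our bounds. The \emph{weight} $\wt(C)$ is the number of occurrences of $\exists$ in $C$. For a word $w=R_1\cdots R_l$ of roles, $\exists w.C$ abbreviates $\exists R_1.\cdots\exists R_l.C$.

A \emph{CQ} is an existentially closed conjunction of atoms $A(t)$ and $r(t,t')$, whose terms are variables or individuals. It is \emph{rooted} if each variable is connected to an individual. A \emph{UCQ} is a disjunction of CQs, and an \emph{AQ} has the form $A(a)$. We write $\Amc\cup\Omc\models q$ if $q$ holds in all models of $\Amc$ and $\Omc$. A \emph{test} is a query $C(a)$ or $\exists x\,C(x)$ with $C$ an \ELI-concept.

The triples $(r,d,e)$ with $(d,e)\in r^\Imc$ are the \emph{edges} of an interpretation $\Imc$. They form an undirected multigraph, in which loops and parallel edges count as cycles. A model of $\Amc$ is a \emph{forest model} if removing the edges asserted in $\Amc$ leaves a forest with at most one individual in each tree. We use the following standard facts about \ELIb, see \cite{BHLS17,BO15}.
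\begin{itemize}
\item Concepts are preserved under homomorphisms. A tuple in a direct product satisfies a concept if and only if all its components do. The models of an ontology are closed under products and disjoint unions.
\item If $\Amc$ is consistent with $\Omc$, then they have a \emph{universal model}. This is a forest model that maps homomorphically, fixing $\ind(\Amc)$, to every model of $\Amc$ and $\Omc$. Each of its elements is reachable from an individual along role names from $\Omc$ and their inverses.
\item An \ELI-concept $C\not\equiv\top$ can be written as a tree-shaped ABox $\Amc_C$ with root $a$, and $\Amc_C\cup\Omc\models D(a)$ if and only if $\Omc\models C\sqsubseteq D$.
\end{itemize}

\subsection{Characteristic Concepts and Tests}

For an ABox $\Amc$ that will be clear from the context and $a\in\ind(\Amc)$, the \emph{characteristic concepts} are
\[ C^0_a=\top,\qquad C^{k+1}_a=\bigsqcap_{A(a)\in\Amc}A\ \sqcap\bigsqcap_{R(a,b)\in\Amc}\exists R.C^k_b. \]
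Each $C_a^k$ holds at $a$ in $\Amc$, and $C^{k+1}_a$ implies $C^k_a$. If $a$ is the root of $\Amc_C$, then $C$ implies every $C_a^k$, and the two are equivalent for $k>\wt(C)$. An ontology can only inspect an ABox up to a depth that is linear in the size of the ontology.

\begin{lemma}\label{lem:local}
Let $\Omc$ be an \ELIb-ontology and $\Amc$ an ABox. Let $\Omega$ be a finite set of concepts that contains those in $\Omc$ and is closed under subconcepts, and let $m=|\ind(\Amc)|\cdot|\Omega|+1$.
\begin{enumerate}
\item If $\Amc$ is inconsistent with $\Omc$, then $\Omc\models C^m_a\sqsubseteq\bot$ for some $a\in\ind(\Amc)$.
\item Otherwise, $\Amc\cup\Omc\models D(a)$ implies $\Omc\models C^m_a\sqsubseteq D$, for all $D\in\Omega$ and $a\in\ind(\Amc)$.
\end{enumerate}
\end{lemma}

The next lemma is the familiar decomposition of a CQ into trees \cite{Lutz08,GL26}, together with a bound on the number of trees that are needed.

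\begin{lemma}\label{lem:tests}
For every CQ $p$ with $l$ atoms, there is a set $T(p)$ of at most $3^l$ \ELI-concepts over the symbols of $p$, each corresponding to a tree with at most $l$ atoms, such that the following holds. Let $\Amc$ be an ABox that contains the individuals of $p$, and let $\Imc$ be a forest model of $\Amc$ that satisfies $p$. Then there is a set $\Gamma$ of at most $l$ tests over $T(p)$ and $\ind(\Amc)$ such that $\Imc$ satisfies $\Gamma$, and every model of $\Amc$ that satisfies $\Gamma$ satisfies $p$.
\end{lemma}

\subsection{ABox Examples and the Fitting Problem}

An \emph{example} is a pair $(\Amc,q)$ of a non-empty ABox and a query whose individuals are in $\ind(\Amc)$. A \emph{collection} $E=(E^+,E^-)$ consists of two finite sets of examples. We may rename individuals so that no two examples share any. By $|E|$ we denote the total number of assertions and query atoms in $E$. An ontology $\Omc$ \emph{fits} $E$ if $\Amc\cup\Omc\models q$ for all $(\Amc,q)\in E^+$ and for no $(\Amc,q)\in E^-$. A concept or role name is \emph{auxiliary} if it does not occur in $E$.

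Let $E^-\neq\emptyset$. An \emph{$\Lmc$-witness} for $E$ is a finite model of some fitting $\Lmc$-ontology that has the form $\biguplus_{e\in E^-}\Imc_e$, where $\Imc_e\models\Amc$ and $\Imc_e\not\models q$ for $e=(\Amc,q)$. The proof of Theorem~5 in \cite{GL26} shows that, up to interpreting one fresh role name, these are exactly the finite interpretations by which that theorem characterizes fitting existence.

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\Lmc\in\{\ELI,\ELIb\}$, and let $E$ be a collection of ABox-UCQ examples with $|E|=n$ that admits a fitting $\Lmc$-ontology $\Omc$. Then
\begin{enumerate}
\item $E$ admits a fitting $\Lmc$-ontology of size $2^{2^{O(n)}}$;
\item $E$ admits a fitting $\Lmc$-ontology of size $2^{2^{2^{O(n)}}}$ that uses only symbols from $E$ and role names from $\Omc$;
\item if $E^-\neq\emptyset$, then $E$ has an $\Lmc$-witness with $2^{2^{O(n)}}$ elements.
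\end{enumerate}
\end{theorem}

By Point~2, if $E$ can be fitted without auxiliary symbols at all, then this is possible in triple exponential size. For rooted queries, auxiliary symbols are never necessary \cite{GL26}.

As in \cite{GL26}, our ontologies have characteristic concepts as left-hand sides. A \emph{scheme} $S$ consists of an ABox $\Pmc$ and an \ELIb-concept $D_a$ for each $a\in\ind(\Pmc)$, called the \emph{head} of $a$. Set
\[ \Omc_k(S)=\{C^k_a\sqsubseteq D_a\mid a\in\ind(\Pmc)\},\qquad \wt(S)=\sum_a\wt(D_a). \]
These ontologies become weaker as $k$ grows. Our main task is to show that an ABox which is consistent with some $\Omc_m(S)$ is already consistent with $\Omc_k(S)$ for a doubly exponential $k$.

\subsection{Labels and Closed Sets}

Fix an ABox $\Pmc$ with at most $n$ assertions. A \emph{move} is a pair $(R,b)$ such that $R(a,b)\in\Pmc$ for some $a$. A \emph{measure} is a function from the moves to $\mathbb{Q}\cup\{\infty\}$, and we write $\infty$ also for the constant measure. For a set $t$ of concept names from $\Pmc$, a measure $\rho$, and $a\in\ind(\Pmc)$, let
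\[ \val(t,\rho,a)=\begin{cases}-\infty&\text{if $A(a)\in\Pmc$ for some $A\notin t$,}\\ \min\{\rho(R,b)\mid R(a,b)\in\Pmc\}&\text{otherwise,}\end{cases} \]
where $\min\emptyset=\infty$. Informally, a value below $\infty$ promises that $a$ is not simulated at the current element. Write $u\prec v$ if $u<v$ or $v=\infty$. We call $(t,\rho)$ \emph{$R$-compatible} with $(t',\rho')$ if
\[ \val(t',\rho',b)\prec\rho(R,b)\quad\text{and}\quad\val(t,\rho,c)\prec\rho'(R^-,c) \]
for all moves of the form $(R,b)$ and $(R^-,c)$.

A \emph{label} is a triple $(t,\rho,\sigma)$ with two measures. An individual $a$ is \emph{open} at this label if $\val(t,\rho,a)=\val(t,\sigma,a)=\infty$. Having two measures lets us retire one while the other takes over, in the spirit of the breakpoint construction \cite{MH84}.

The labels form an interpretation $\Mmc$. A concept name from $\Pmc$ holds at $(t,\rho,\sigma)$ if it is in $t$, and all other concept names hold everywhere. There is an $R$-edge from $(t,\rho,\sigma)$ to $(t',\rho',\sigma')$ if $(t,\rho)$ is $R$-compatible with $(t',\rho')$ and $(t,\sigma)$ is $R$-compatible with $(t',\sigma')$.

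The \emph{meet} $x\wedge y$ of two labels is obtained by intersecting their sets and taking pointwise minima of their measures. Since
\[ \val(t\cap t',\min(\rho,\rho'),a)=\min\{\val(t,\rho,a),\val(t',\rho',a)\}, \]
an individual is open at $x\wedge y$ if and only if it is open at both $x$ and $y$. For the same reason, $(x,x'),(y,y')\in R^\Mmc$ implies $(x\wedge y,x'\wedge y')\in R^\Mmc$. The automorphisms of $(\mathbb{Q},<)$ act on labels, fixing $\infty$, and preserve edges and openness. A set of labels is \emph{closed} if it is closed under binary meets and under these automorphisms. The following is a variant of the description of min-closed temporal relations by clauses \cite{BCW14}.

\begin{lemma}\label{lem:closed}
Let $N=2^{8n}$. There are at most $2^N$ closed sets, and a chain of closed sets has at most $N$ strict inclusions.
\end{lemma}
\begin{proof}
The \emph{view} of a label $(t,\rho,\sigma)$ from $v\in\mathbb{Q}$ records $t$ and, for each entry of $\rho$ and $\sigma$, whether it is below $v$, equal to $v$, finite and above $v$, or $\infty$. A role assertion contributes at most four entries, so there are at most $N$ views. It suffices to show that a closed set $X$ is determined by the views of its members.

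Let $x$ be a label such that every view of $x$ is a view of a member of $X$. Let $V$ consist of $0$ and the finite entries of $x$. For $v\in V$, take $y\in X$ and $v'$ such that the view of $y$ from $v'$ is the view of $x$ from $v$. Choose an automorphism that maps $v'$ to $v$, maps the entries of $y$ below $v'$ above all entries of $x$ below $v$, and maps the finite entries of $y$ above $v'$ above all finite entries of $x$. The image $y_v\in X$ of $y$ has the same set $t$ as $x$, is at least $x$ in every entry, and agrees with $x$ wherever $x$ has the entry $v$. Hence $x=\bigwedge_{v\in V}y_v\in X$.
\end{proof}

\subsection{Certificates}

For a set $X$ of labels and a concept $D$, let $D[X]$ be the set of labels at which the tree of $D$ can be matched in $\Mmc$ with all non-root nodes in $X$. Formally, $D[X]=D^\Mmc$ if $D$ is $\top$, $\bot$, or a concept name, and
\begin{align*}
(C\sqcap D)[X]&=C[X]\cap D[X],\\
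(\exists R.D)[X]&=\{x\mid (x,y)\in R^\Mmc\text{ for some }y\in X\cap D[X]\}.
\end{align*}
For a scheme $S$ with ABox $\Pmc$, let
\[ \Phi_S(X)=\{x\mid x\in D_a[X]\text{ for every $a$ that is open at $x$}\}. \]
The operator $\Phi_S$ is monotone. If $X$ is closed, then so is every $D[X]$, by induction on $D$, and therefore so is $\Phi_S(X)$.

\begin{definition}
A \emph{certificate} for $S$ and an ABox $\Bmc$ is a sequence $X_0,\dots,X_N$ of closed sets such that
\begin{description}
\item[(C1)] $X_{i+1}\subseteq\Phi_S(X_i)$ for all $i<N$;
\item[(C2)] every label in $X_0$ has the form $(t,\infty,\sigma)$ with $(t,\sigma,\infty)\in X_N$;
\item[(C3)] there is a homomorphism from $\Bmc$ to $\Mmc$ whose values are in $X_N$ and have the form $(t,\rho,\infty)$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:tocert}
If $\Bmc$ is consistent with $\Omc_m(S)$ for some $m\geq1$, then there is a certificate for $S$ and $\Bmc$.
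\end{lemma}
\begin{proof}
Let $\Imc$ be a model of $\Bmc$ and $\Omc_m(S)$. For $d\in\Delta^\Imc$, let $t_d$ be the set of concept names from $\Pmc$ that hold at $d$. Let $\pi^j_d(R,b)$ be the least $i<j$ with $d\notin(\exists R.C^i_b)^\Imc$, and $\infty$ if there is none. In particular, $\pi^0_d=\infty$.

Suppose that $(d,e)\in R^\Imc$ and $\pi^j_d(R,b)=i<\infty$. Then $e\notin(C^i_b)^\Imc$. Thus $i\geq 1$, and $e$ either lacks a concept name asserted for $b$ or violates $\exists R'.C^{i-1}_c$ for some $R'(b,c)\in\Pmc$. In both cases, $\val(t_e,\pi^{j'}_e,b)<i$ for all $j'\geq j-1$. The same argument applies to $R^-$, so $(t_d,\pi^j_d)$ is $R$-compatible with $(t_e,\pi_e^{j'})$ whenever $|j-j'|\leq1$.

For $0\leq i\leq2m$, set
\[ \ell_i(d)=\big(t_d,\ \pi_d^{\min(i,m)},\ \pi_d^{\min(2m-i,m)}\big),\qquad Y_i=\{\ell_i(d)\mid d\in\Delta^\Imc\}. \]
By the previous paragraph and induction on $D$, $d\in D^\Imc$ implies $\ell_j(d)\in D[Y_i]$ whenever $|i-j|\leq1$. One of the two measures in $\ell_j(d)$ is $\pi^m_d$. So if $a$ is open at $\ell_j(d)$, then $d\in(C^m_a)^\Imc\subseteq D_a^\Imc$. This shows $Y_0\subseteq\Phi_S(Y_0)$ and $Y_{i+1}\subseteq\Phi_S(Y_i)$.

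Let $X_0$ be the least closed superset of $Y_0$, and let $X_{i+1}=\Phi_S(X_i)$. Then (C1) holds. Since $X_1$ is closed and contains $Y_0$, we have $X_0\subseteq X_1$, and the sequence is increasing. By Lemma~\ref{lem:closed}, it is constant from $X_N$ on. Therefore $Y_{2m}\subseteq X_{2m}\subseteq X_N$, and $\ell_{2m}$ yields (C3). Finally, the set $\{(t,\infty,\sigma)\mid(t,\sigma,\infty)\in X_N\}$ is closed and contains $Y_0$, which yields (C2).
\end{proof}

\begin{lemma}\label{lem:fromcert}
If there is a certificate for $S$ and $\Bmc$, then $\Bmc$ is consistent with $\Omc_k(S)$ for all
\[ k>\kappa:=2n\cdot|\ind(\Bmc)|\cdot(\wt(S)+1)^{2N}. \]
\end{lemma}
\begin{proof}
We build a model $\Jmc$ in generations. An element of generation $jN+i$, with $0\leq i<N$, will have a label in $X_{N-i}$. Generation $0$ is $\Bmc$, labeled according to (C3).

Let $d$ be of generation $jN+i$. For each $a$ that is open at its label, attach a fresh copy of the tree of $D_a$, identifying the root with $d$. The new elements belong to the next generation. By (C1), $D_a$ does not contain $\bot$, and we can label the new elements from $X_{N-i-1}$ so as to obtain a match of $D_a$ in $\Mmc$. If $i=N-1$, then the new labels have the form $(t,\infty,\sigma)$, and we afterwards \emph{switch} them to $(t,\sigma,\infty)$, which is in $X_N$ by (C2). An element satisfies the same concept names as its label does in $\Mmc$. Thus $\Jmc$ is a model of $\Bmc$, and $d\in D_a^\Jmc$ whenever $a$ is open at the label of $d$. It remains to show that $d\notin(C^{\kappa+1}_a)^\Jmc$ if $a$ is not open there.

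For $d$ of generation $jN+i$ with final label $(t_d,\rho,\sigma)$, define measures $\mu^j_d=\rho$, $\mu^{j+1}_d=\sigma$, and $\mu^{l}_d=\infty$ for all other $l\geq 0$. Consider an edge in a tree attached to such a $d$. At both of its ends, $\mu^j$ and $\mu^{j+1}$ are the two measures of the label used in the match, whether or not this label was later switched. All other $\mu^l$ are $\infty$ at both ends. The edges of $\Bmc$ behave in the same way, with $j=0$. Hence, for every $l$,
\begin{equation}\label{eq:compat}
(d,e)\in R^\Jmc\text{ implies that $(t_d,\mu^l_d)$ is $R$-compatible with $(t_e,\mu^l_e)$.}\tag{$*$}
\end{equation}

Fix $l$ and a connected component $U$ of the restriction of $\Jmc$ to the elements $d$ with $\mu^l_d\neq\infty$. If $l\geq1$, then the generations in $U$ lie strictly between $(l-1)N$ and $(l+1)N$, so all of $U$ descends from one element of generation $(l-1)N$. If $l=0$, then the generations in $U$ are below $N$. Each element creates at most $\wt(S)$ new ones, and there are at most $2n$ moves. So in both cases, $\mu^l$ has at most $\kappa$ finite entries on $U$, say $v_1<v_2<\cdots$. Put $v_0=-\infty$.

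If $\val(t_d,\mu_d^l,a)=v_0$, then clearly $d\notin(C^1_a)^\Jmc$. We show by induction on $i\geq 1$ that $d\in U$ and $\val(t_d,\mu^l_d,a)=v_i$ imply $d\notin(C^{i+1}_a)^\Jmc$. There is an $R(a,b)\in\Pmc$ with $\mu^l_d(R,b)=v_i$. By \eqref{eq:compat}, each $R$-successor $e$ of $d$ has $\val(t_e,\mu^l_e,b)<v_i$, and $e\in U$ unless this value is $v_0$. Thus $e\notin(C^i_b)^\Jmc$, as required.

If $a$ is not open at the label of $d$, then $\val(t_d,\mu^l_d,a)<\infty$ for some $l$, and so $d\notin(C_a^{\kappa+1})^\Jmc$.
\end{proof}

\subsection{Constructing the Ontology and the Witness}

For Point~3 of Theorem~\ref{thm:upper}, we have to remove short cycles. A \emph{cover} of $\Kmc$ is an interpretation with a surjective homomorphism $h$ to $\Kmc$ such that $d$ and $h(d)$ satisfy the same concept names, and each $R$-successor of $h(d)$ is the image of an $R$-successor of $d$. Then $d$ and $h(d)$ satisfy the same \ELIb-concepts.

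\begin{lemma}\label{lem:cover}
An interpretation with at most $z\geq2$ elements and edges has a cover with $z^{2^{O(n)}}$ elements that has no cycle of length at most $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Positive examples.} We define a scheme $S$ whose ABox $\Pmc$ is the union of the positive ABoxes. Each head is the conjunction of the concepts assigned to its individual as follows. Let $(\Amc,q)\in E^+$. If $\Amc$ is inconsistent with $\Omc$, which is possible only for $\Lmc=\ELIb$, assign $\bot$ to the individual from Point~1 of Lemma~\ref{lem:local}. Otherwise, apply Lemma~\ref{lem:tests} to the universal model of $\Amc$ and $\Omc$ and a CQ in $q$ that holds there, obtaining $\Gamma$. For $C(a)\in\Gamma$, assign $C$ to $a$. For $\exists x\,C(x)\in\Gamma$, the universal model satisfies $(\exists w.C)(a)$ for some individual $a$ and word $w$ of roles whose names occur in $\Omc$. Assign $\exists w.C$ to $a$.

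By Lemma~\ref{lem:local}, $\Omc\models\Omc_m(S)$ for all large $m$. Moreover, $\Omc_k(S')$ fits the positive examples for every $k$ and every scheme $S'$ that is obtained from $S$ by changing the words $w$.

\smallskip
\emph{Negative examples.} Let $Z$ be a fresh concept name and $(\Bmc,q)\in E^-$. Note that $\Bmc$ is consistent with $\Omc$. The \emph{forbidden tests} of this example are $\exists x\,Z(x)$ and all tests over $\ind(\Bmc)$ and the sets $T(p)$, $p$ in $q$, that $\Bmc\cup\Omc$ does not entail. We regard forbidden tests of different examples as different. There are $2^{O(n)}$ of them in total.

If $\Bmc\cup\Omc'$ entails no forbidden test of $(\Bmc,q)$, for an \ELIb-ontology $\Omc'$, then it does not entail $q$. Indeed, $\Bmc$ is then consistent with $\Omc'$. If their universal model satisfied $q$, then the tests provided by Lemma~\ref{lem:tests} would be entailed by $\Bmc\cup\Omc'$. They would thus not be forbidden, and $\Bmc\cup\Omc$ would entail them and hence $q$.

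For a forbidden test $\tau=\exists x\,C(x)$, set $C_\tau=C$ and $\Bmc_\tau=\Bmc$. For $\tau=C(b)$, set $C_\tau=Z\sqcap C$ and $\Bmc_\tau=\Bmc\cup\{Z(b)\}$. If $Z$ does not occur in $\Omc'$, then $\Bmc\cup\Omc'\not\models\tau$ if and only if $\Bmc_\tau$ is consistent with $\Omc'\cup\{C_\tau\sqsubseteq\bot\}$. Let $S_\tau$ extend $S$ by a disjoint copy of $\Amc_{C_\tau}$, with head $\bot$ at its root and $\top$ at its other individuals. The ABox of $S_\tau$ has at most $n+1$ assertions, and $\Bmc_\tau$ is consistent with $\Omc_m(S_\tau)$ for large $m$. Lemma~\ref{lem:tocert} gives a certificate $X^\tau_0,\dots,X^\tau_N$ for $S_\tau$ and $\Bmc_\tau$, where now $N=2^{8(n+1)}$.

\smallskip
\emph{Shortening the words.} Consider a conjunct $\exists w.C$ of a head that stems from a test $\exists x\,C(x)$. With each suffix $v$ of $w$, associate the tuple of all sets $(\exists v.C)[X^\tau_i]$, where $\tau$ is a forbidden test and $i<N$. These sets are closed. By Lemma~\ref{lem:closed}, there are at most $(2^N)^{N\cdot2^{O(n)}}=2^{2^{O(n)}}$ such tuples. If two suffixes have the same tuple, replace the longer by the shorter. This changes none of the sets $(\exists w.C)[X^\tau_i]$, because $(\exists R.D)[X]$ depends only on $R$, $X$, and $D[X]$.

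By repeating this, we obtain a scheme $S'$ with $\wt(S')\leq2^{2^{O(n)}}$ such that $X^\tau_0,\dots,X^\tau_N$ is a certificate for $S'_\tau$ and $\Bmc_\tau$, for every $\tau$. By Lemma~\ref{lem:fromcert}, there is a $k\leq2^{2^{O(n)}}$ such that each $\Bmc_\tau$ is consistent with $\Omc_k(S'_\tau)$. This ontology entails $\Omc':=\Omc_k(S')$ and $C_\tau\sqsubseteq\bot$. Hence $\Omc'$ fits $E$.

\smallskip
\emph{Points 1 and 2.} Each $C^k_a$ has size $(n+1)^{O(k)}$, so $\Omc'$ is as required for Point~2. For Point~1, we abbreviate the characteristic concepts as in \cite{GL26}. With fresh concept names $Z_{a,i}$, take the CIs
\[ \top\sqsubseteq Z_{a,0},\qquad\bigsqcap_{A(a)\in\Pmc}A\sqcap\bigsqcap_{R(a,b)\in\Pmc}\exists R.Z_{b,i}\sqsubseteq Z_{a,i+1}\quad(i<k),\qquad Z_{a,k}\sqsubseteq D'_a, \]
where the $D'_a$ are the heads of $S'$. They entail $\Omc'$, and every model of $\Omc'$ expands to a model of them. They thus fit $E$, and their size is $2^{2^{O(n)}}$.

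\smallskip
\emph{Point 3.} Fix $e=(\Bmc,q)\in E^-$. For each forbidden test $\tau$ of $e$, take a model of $\Bmc_\tau$ and $\Omc_k(S'_\tau)$ in which only their symbols are non-empty. Identify two elements if they agree on the concept names in the ABox of $S'_\tau$ and on all $\exists R.C^i_b$ with $(R,b)$ a move and $i<k$. For each move these concepts form a chain, so the image $\Kmc_\tau$ has $(k+1)^{O(n)}$ elements. By induction on $i\leq k$, an element satisfies $C^i_a$ if and only if its image does. As heads are preserved by the quotient map, $\Kmc_\tau$ is a model of $\Omc_k(S'_\tau)$.

Let $\Kmc$ be the product of these $\Kmc_\tau$. It is a model of $\Omc'$ with $2^{2^{O(n)}}$ elements and edges. It comes with a homomorphism $f$ from $\Bmc$ such that all forbidden tests of $e$ fail in $\Kmc$ when each $b$ is read as $f(b)$. For each $b\in\ind(\Bmc)$, take a disjoint copy of the cover of $\Kmc$ from Lemma~\ref{lem:cover}, and rename an element above $f(b)$ to $b$. Adding the edges of $\Bmc$ yields a model $\Imc_e$ of $\Bmc$ with $2^{2^{O(n)}}$ elements. It is again a cover of $\Kmc$, and hence a model of $\Omc'$.

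Suppose that a CQ $p$ in $q$ has a match in $\Imc_e$. Since $p$ has at most $n$ atoms, $\Bmc$ and the image of the match together form a forest model of $\Bmc$. The tests that Lemma~\ref{lem:tests} provides for it hold in $\Kmc$ and are thus not forbidden. Then $\Bmc\cup\Omc\models q$, a contradiction. So $\biguplus_{e}\Imc_e$ is a witness.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All three bounds in Theorem~\ref{thm:upper} are optimal up to the constant in the top exponent.

\begin{theorem}\label{thm:lower}
There are collections $E_n$, $n\geq2$, with $|E_n|=O(n)$ that have a fixed signature, a fixed number of examples, and only rooted tree-shaped CQs. Each $E_n$ admits a fitting \ELI-ontology without auxiliary symbols, and
\begin{enumerate}
\item every \ELIb-ontology that fits $E_n$ has size at least $2^{2^n}$;
\item every \ELIb-ontology without auxiliary symbols that fits $E_n$ has size at least $2^{2^{2^n}}$;
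\item every \ELIb-witness for $E_n$ has at least $2^{2^n}$ elements.
\end{enumerate}
\end{theorem}

\subsection{The Examples}

We use four role names $r,s,g_1,g_2$. Throughout, $R$ ranges over the eight resulting roles, and $i,j$ range over $\{1,2\}$. The ABox $\Amc_0$ has the seven individuals $a_1,a_2,b,c,f_1,f_2,\ast$, over which $x$ and $y$ range. It contains the assertions
\[ r(a_i,a_1),\quad r(b,a_2),\quad r(b,f_j),\quad r(f_1,f_j),\quad s(a_i,c),\quad s(f_j,c),\quad g_j(x,a_1),\quad R(x,\ast), \]
as well as $L_x(x)$ for all $x\neq\ast$. We set $L_\ast=\top$. Every pair $(R,y)$ is a move of $\Amc_0$, and we call it \emph{available} at $x$ if $R(x,y)\in\Amc_0$.

The individuals are the states of a depth-first traversal of a binary tree with edge relation $r$. State $a_i$ means that an $i$-th child has just been entered, $b$ that the first subtree is finished, and $f_1$ and $f_2$ that the node is finished. At a leaf, the traversal visits one of two $s$-successors, called \emph{tips}, in state $c$. The tip determines whether it returns in state $f_1$ or $f_2$, and a concept has to provide for both cases.

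We introduce eight concept names, called \emph{kinds}, each with a set of \emph{blocked} moves. Let $\mn{up}_1=(r^-,b)$ and $\mn{up}_2=(r^-,f_1)$.
\begin{center}
\begin{tabular}{lcccc}\toprule
kind & $\mn{In}_i$ & $\mn{Leaf}_i$ & $\mn{Tip}_j$ & $\mn{Out}_j$\\
blocked moves & $(r,a_1),\ (r,a_2),\ \mn{up}_i$ & $(s,c),\ \mn{up}_i$ & $(s^-,f_j)$ & $(g_j,a_1)$\\\bottomrule
\end{tabular}
\end{center}
A move that is not blocked will be answered by an element of kind $\mn{Out}_j$, from where the traversal has to start afresh.

The depth of the tree is controlled by a binary counter that is written along its branches, using concept names $B_0,B_1,B_2,B_\#$. Here $B_2$ is a digit $0$ that produces a carry, and $B_\#$ separates consecutive numbers. Let $\alpha,\beta$ range over these four names. Define $\delta(B_\#,\beta)$ to be a further concept name $\mn{Stop}$ if $\beta=B_2$, and $B_\#$ otherwise. For $v\in\{0,1,2\}$, let $\delta(B_v,\beta)=B_{(v\bmod2)+\gamma}$, where $\gamma=1$ if $\beta\in\{B_\#,B_2\}$ and $\gamma=0$ otherwise.

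Start with the sequence $B_\#B_0^n$, and repeatedly append $\delta(\alpha,\beta)$, where $\alpha$ lies $n+1$ places back and $\beta$ one place back. This lists the numbers $1,2,\dots,2^n$, each preceded by $B_\#$ and with the lowest digit first. Only the last of them ends in $B_2$. If the first appended symbol has position $0$, then $\mn{Stop}$ therefore first appears at position
\[ h=(n+1)2^n. \]

Write $\up C$ for $\exists r^-.(W\sqcap C)$. Let $\mn{Init}_0=\up B_\#$ and $\mn{Init}_{l+1}=\up(B_0\sqcap\mn{Init}_l)$. Let $j(R)=2$ if $R=g_1^-$, and $j(R)=1$ otherwise. The \ELI-ontology $\Tmc_n$ consists of the following CIs, where $T_1,T_2,W,G,H$ are concept names.
\begin{gather}
K\sqsubseteq\exists R.(L_x\sqcap\mn{Out}_{j(R)})\qquad\text{if $(R,x)$ is not blocked for the kind $K$}\label{ci:esc}\\
\mn{Out}_j\sqsubseteq\exists g_j.(T_1\sqcap\mn{Init}_n)\qquad T_i\sqsubseteq W\sqcap L_{a_i}\sqcap L_b\sqcap L_{f_1}\sqcap L_{f_2}\label{ci:root}\\
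T_i\sqcap\up^{n+1}\alpha\sqcap\up\beta\sqsubseteq\delta(\alpha,\beta)\qquad T_i\sqcap\alpha\sqsubseteq\mn{In}_i\qquad T_i\sqcap\mn{Stop}\sqsubseteq\mn{Leaf}_i\label{ci:count}\\
\mn{In}_i\sqsubseteq\exists r.T_j\qquad\mn{Leaf}_i\sqsubseteq\exists s.(L_c\sqcap\mn{Tip}_j)\label{ci:tree}\\
\exists R.G\sqsubseteq G\qquad\exists R.H\sqsubseteq H\label{ci:prop}\\
A\sqsubseteq H\qquad L_x\sqcap L_y\sqsubseteq H\ \text{ if }x\neq y\qquad L_x\sqcap\exists R.L_y\sqsubseteq H\ \text{ if }R(x,y)\notin\Amc_0\label{ci:bad}
\end{gather}
In \eqref{ci:bad}, $x$ and $y$ are different from $\ast$, and $A$ ranges over the concept names in \eqref{ci:esc}--\eqref{ci:tree} other than the $L_x$.

For each CI $C\sqsubseteq D$ in $\Tmc_n$, the collection $E_n$ has the positive example $(\Amc_C,D(a))$, with $D(a)$ written as a CQ. An \ELIb-ontology fits these examples if and only if it entails $\Tmc_n$. There are three further examples:
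\[ \text{positive: }(\Amc_0,G(\ast)),\qquad\text{negative: }(\{\mn{Out}_1(o)\},G(o))\ \text{ and }\ (\Amc_0,H(\ast)). \]
Only $\mn{Init}_n$ and $\up^{n+1}\alpha$ depend on $n$, so $|E_n|=O(n)$. The last example and the CIs for $H$ are needed only for Point~2. They prevent an ontology from using concepts over the given signature in place of auxiliary symbols.

\subsection{A Fitting Ontology Exists}

\begin{lemma}\label{lem:exists}
For some $k$, the ontology $\Tmc_n\cup\{C^k_\ast\sqsubseteq G\}$ fits $E_n$.
\end{lemma}
\begin{proof}
For every $k$, this ontology fits the positive examples. It also fits the second negative example, since $\Amc_0$ with $G$ true everywhere is a model of it. For the first negative example, we construct a finite model $\Jmc$ of $\Tmc_n$ from the following parts.
\begin{itemize}
\item A complete binary $r$-tree of depth $h$, whose root counts as a first child. An $i$-th child satisfies $T_i$, the names required by \eqref{ci:root}, and the counter symbol for its depth. It has kind $\mn{In}_i$, or $\mn{Leaf}_i$ at depth $h$. Each leaf has, for each $j$, an $s$-successor of kind $\mn{Tip}_j$ that satisfies $L_c$.
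\item A path of $n+1$ elements above the root, as described by $\mn{Init}_n$. They have no kind.
\item \emph{Outer} elements $\langle x,j\rangle$ of kind $\mn{Out}_j$, each satisfying $L_x$ and having a $g_j$-edge to the root.
\item For each element $d$ that has a kind and each move $(R,x)$ not blocked for it, an $R$-edge from $d$ to $\langle x,j(R)\rangle$.
\end{itemize}
Make $H$ true everywhere and $G$ nowhere. The only $r$-edges between elements of $W$ are those of the tree and the path, so \eqref{ci:count} holds. The other CIs hold by construction.

If $(R,x)$ is blocked for the kind of $d$, then $d$ has no $R$-successor in $L_x$ along an edge from the last item. This is clear unless $d$ is outer. For $d=\langle y,j\rangle$ it follows from $j(g_j^-)\neq j$.

Since $\Jmc$ is finite, the sets $(C^k_x)^\Jmc$ are eventually constant in $k$. Call $(x,d)$ \emph{alive} if $d$ is in all of them. In that case $d\in L_x^\Jmc$, and for each move $(R,y)$ available at $x$ there is an $R$-successor $e$ of $d$ with $(y,e)$ alive. It suffices to show that no pair is alive, as we can then take $o=\langle\ast,1\rangle$.

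We claim that if $u$ is an $i$-th child and $(a_i,u)$ is alive, then some $(f_j,u)$ is alive. If $u$ is a leaf, then the move $(s,c)$ leads to a tip, say of kind $\mn{Tip}_j$, and the move $(s^-,f_j)$ leads back to $u$. If $u$ has children $u_1,u_2$, then blocked moves and the induction hypothesis show in turn that the pairs
\[ (a_1,u_1),\quad(f_j,u_1),\quad(b,u),\quad(a_2,u_2),\quad(f_{j'},u_2),\quad(f_1,u) \]
are alive, for some $j$ and $j'$. This proves the claim.

At the root $u_0$, the move $\mn{up}_1$ cannot be answered. So no $(f_j,u_0)$ is alive, and neither is $(a_1,u_0)$. The moves $(g_j,a_1)$ are available at every $x$. From $\langle y,j\rangle$, this move leads only to $u_0$, so no pair with an outer element is alive. All $g_1$-successors of the remaining elements are outer, and thus no pair at all is alive.
\end{proof}

\subsection{Separating Concepts Are Large}

Let $M=2^h$ be the number of leaves of the tree.

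\begin{lemma}\label{lem:large}
Let $\Imc$ be a model of $\Tmc_n$ and $o\in\mn{Out}_1^\Imc$. Every \ELIb-concept $C$ with $\ast\in C^{\Amc_0}$ and $o\notin C^\Imc$ has weight at least $2^M$.
\end{lemma}
\begin{proof}
A \emph{position} is a pair $(x,d)$ with $d\in L_x^\Imc$. A concept $C$ \emph{refutes} it if $x\in C^{\Amc_0}$ and $d\notin C^\Imc$. Let $\cost(x,d)$ be the least weight of such a concept, or $\infty$ if there is none. Let $\lambda$ be the least cost of a position whose element is in $\mn{Out}_1^\Imc\cup\mn{Out}_2^\Imc$. We may assume that $\lambda$ is finite, and show that $\lambda\geq2^M$.

A concept $C$ that holds at $x$ in $\Amc_0$ is a conjunction of $\top$, $L_x$, and concepts $\exists R.D$. For each conjunct $\exists R.D$, fix a move $(R,y)$ available at $x$ with $y\in D^{\Amc_0}$, and call it \emph{the move of the conjunct}. If $C$ refutes $(x,d)$, then some conjunct $\exists R.D$ fails at $d$, and $D$ refutes $(y,e)$ for all $R$-successors $e\in L_y^\Imc$ of $d$. In particular, all costs are at least $1$. From \eqref{ci:esc} and the choice of $\lambda$, we obtain:
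\begin{itemize}
\item[($\dagger$)] if $\wt(C)\leq\lambda$ and $d$ satisfies the kind $K$, then the move of every conjunct that fails at $d$ is blocked for $K$.
\end{itemize}
By inspection of $\Amc_0$, the moves that are both available at $x$ and blocked for $K$ are as follows.
\begin{center}
\begin{tabular}{lccccccc}\toprule
$x$ & any & $a_i$ & $b$ & $f_j$ & $a_i$ & $f_j$ & $c$\\
$K$ & $\mn{Out}_j$ & $\mn{In}_i$ & $\mn{In}_i$ & $\mn{In}_i$ & $\mn{Leaf}_i$ & $\mn{Leaf}_i$ & $\mn{Tip}_j$\\\midrule
moves & $(g_j,a_1)$ & $(r,a_1)$ & $(r,a_2)$ & $\mn{up}_i$ & $(s,c)$ & $(s,c),\ \mn{up}_i$ & $(s^-,f_j)$\\\bottomrule
\end{tabular}
\end{center}

Take a position of cost $\lambda$ whose element is in $\mn{Out}_j^\Imc$. By \eqref{ci:root}--\eqref{ci:tree}, this element has a $g_j$-successor $u_0$ that is the root of a homomorphic image of the tree from the proof of Lemma~\ref{lem:exists}, including its kinds, its names $L_x$, and its tips. We use the nodes of the tree to denote their images. By ($\dagger$), $\cost(a_1,u_0)<\lambda$. For a node $u$, let
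\[ \varphi(u)=\min\{\cost(f_1,u),\cost(f_2,u)\}. \]

\smallskip\noindent
{\bf Claim 1.} If a conjunct $\exists s.D$ with move $(s,c)$ has weight at most $\lambda$ and fails at a leaf $u$, then its weight exceeds $2\varphi(u)$.

\smallskip\noindent
\emph{Proof of claim.} The concept $D$ holds at $c$ and fails at both tips of $u$. By ($\dagger$), it has for each $j$ a conjunct $\exists s^-.D_j$ with move $(s^-,f_j)$ that fails at the tip of kind $\mn{Tip}_j$. These two conjuncts are different because their moves are, and $D_j$ refutes $(f_j,u)$.

\smallskip\noindent
{\bf Claim 2.} Let $u$ have children $u_1,u_2$. If $\varphi(u_1)\leq\lambda$, then $\varphi(u_1)\geq\cost(b,u)$. If $\varphi(u_2)\leq\lambda$, then $\varphi(u_2)\geq\cost(f_1,u)$.

\smallskip\noindent
\emph{Proof of claim.} Take a concept of weight $\varphi(u_i)$ that refutes some $(f_j,u_i)$, and a conjunct that fails at $u_i$. By ($\dagger$), either its move is $\mn{up}_i$, which gives the claim, or $u_i$ is a leaf and its move is $(s,c)$. In the second case, Claim~1 yields $\varphi(u_i)>2\varphi(u_i)$, which is impossible.

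\smallskip\noindent
{\bf Claim 3.} If $u$ is an $i$-th child whose subtree has $z$ leaves and $\cost(a_i,u)\leq\lambda$, then $\cost(a_i,u)\geq2^z\varphi(u)$.

\smallskip\noindent
\emph{Proof of claim.} For a leaf, use ($\dagger$) and Claim~1. If $u$ has children $u_1,u_2$, then we apply ($\dagger$), the induction hypothesis, and Claim~2, in this order, to obtain
\[ \cost(a_i,u)\geq\cost(a_1,u_1)\geq2^{z/2}\varphi(u_1)\geq2^{z/2}\cost(b,u). \]
Each step shows that the next quantity is at most $\lambda$, so the following step applies. In the same way,
\[ \cost(b,u)\geq\cost(a_2,u_2)\geq2^{z/2}\varphi(u_2)\geq2^{z/2}\varphi(u). \]
This proves the claim.

\smallskip
At the root, Claim~3 gives $\lambda>\cost(a_1,u_0)\geq2^M\varphi(u_0)\geq2^M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:exists} provides a fitting \ELI-ontology without auxiliary symbols. Let $\Omc$ be any fitting \ELIb-ontology. Then $\Omc\models\Tmc_n$. By the first negative example and Lemma~\ref{lem:large},
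\begin{equation}\label{eq:big}
\ast\in C^{\Amc_0}\text{ and }\Omc\models C\sqsubseteq G\quad\text{imply}\quad\wt(C)\geq2^M.\tag{$\ddagger$}
\end{equation}
There are $56$ moves, so $\wt(C^m_\ast)<2^{6m}$ for all $m$. Note also that $M/42-2\geq2^{2^n}$ for $n\geq2$.

\smallskip
\emph{Point 1.} By the second negative example, $\Amc_0$ is consistent with $\Omc$. Since $\Amc_0\cup\Omc\models G(\ast)$, Lemma~\ref{lem:local} yields $\Omc\models C^m_\ast\sqsubseteq G$ for $m=7(\|\Omc\|+1)+1$. By \eqref{eq:big}, $6m>M$, and thus $\|\Omc\|\geq M/42-2$.

\smallskip
\emph{Point 2.} Assume that $\Omc$ has no auxiliary symbols. The interpretation $\Amc_0$ does not satisfy $G(\ast)$ and is therefore not a model of $\Omc$. Take $C\sqsubseteq D\in\Omc$ and $x\in C^{\Amc_0}\setminus D^{\Amc_0}$. We show that $G$ occurs in $D$.

By the second negative example, there is a model $\Imc$ of $\Amc_0$ and $\Omc$ with $\ast\notin H^\Imc$. We may assume that only symbols from $E_n$ are non-empty in $\Imc$ and that $\Imc$ is connected. Then $H^\Imc=\emptyset$ by \eqref{ci:prop}. By \eqref{ci:bad}, only $G$ and the $L_y$ can be non-empty concept names, and each element satisfies at most one $L_y$ with $y\neq\ast$. Let $\eta$ map each element to this $y$, and to $\ast$ if there is none. Then $\eta$ preserves the $L_y$. It preserves all edges by \eqref{ci:bad} and because $\ast$ is adjacent to all individuals via all roles. It is the identity on individuals. For $\ast$, this holds because $s(\ast,\ast)\in\Amc_0$, while $s(y,y)\notin\Amc_0$ for $y\neq\ast$.

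Now $x\in C^\Imc\subseteq D^\Imc$. If $G$ did not occur in $D$, then $\eta$ would yield $x\in D^{\Amc_0}$. So $G$ occurs in $D$, and \eqref{ci:prop} gives $\Omc\models\exists s.C\sqsubseteq G$. Since $\ast\in(\exists s.C)^{\Amc_0}$, we obtain $\|\Omc\|\geq\wt(C)+1\geq2^M$ from \eqref{eq:big}.

\smallskip
\emph{Point 3.} Let $\Imc$ be a witness with $z$ elements, and let $\Omc$ be a fitting ontology of which it is a model. Then $o\in\mn{Out}_1^\Imc\setminus G^\Imc$, so $o\notin(C^m_\ast)^\Imc$ for the $m$ from Point~1. The seven sets $(C^k_x)^\Imc$ decrease with $k$, and they stay constant once none of them changes. They are hence constant from $k=7z$ on. Thus $o\notin(C^{7z}_\ast)^\Imc$, and Lemma~\ref{lem:large} gives $42z>M$.
\end{proof}

The blow-up is a price of being Horn. In $\mathcal{ALCI}$, the collection $E_n$ has a fitting ontology of linear size, namely $\Tmc_n$ together with $Z\sqcap\exists r.Z\sqsubseteq G$ and $\neg Z\sqcap\exists r.\neg Z\sqsubseteq G$. The loop $r(\ast,\ast)$ triggers one of these CIs, while the unraveling of $\Jmc$ can be $2$-colored so that neither applies.

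\section{Atomic Queries and \EL}

The argument for Point~2 of Theorem~\ref{thm:lower} also shows that the exponential size of the ontologies without auxiliary symbols in \cite{GL26} cannot be avoided.

\begin{theorem}
Let $\Lmc\in\{\EL,\EL_\bot,\ELI,\ELIb\}$ and $n\geq1$. There is a collection of ABox-AQ examples with $O(n)$ atoms that can be fitted by an $\Lmc$-ontology without auxiliary symbols, but by no such ontology of size less than $2^n$.
\end{theorem}
\begin{proof}
Let $l,l',j,j'$ range over $\{1,2\}$. The ABox $\Amc_1$ has individuals $1,2$ and all assertions $L_l(l)$ and $r(l,l')$. The ABox $\Bmc$ has individuals $(i,l,j)$ for $0\leq i\leq n$. Such an individual satisfies $L_l$. It has $r$-edges to both $(n,3-j,j')$ and, if $i>0$, to both $(i-1,j,j')$.

Let $\Tmc$ consist of $L_1\sqcap L_2\sqsubseteq H$, $\exists R.G\sqsubseteq G$, and $\exists R.H\sqsubseteq H$, for those $R\in\{r,r^-\}$ that $\Lmc$ allows. The positive examples are those for the CIs in $\Tmc$, and $(\Amc_1,G(1))$. The negative examples are $(\Amc_1,H(1))$ and $(\Bmc,G((n,1,1)))$. Let $F_0=\top$ and $F_{i+1}=\exists r.(L_1\sqcap F_i)\sqcap\exists r.(L_2\sqcap F_i)$. In $\Bmc$, the concept $F_{i+1}$ fails at all individuals with first component at most $i$. Hence $\Tmc\cup\{F_{n+1}\sqsubseteq G\}$ fits.

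\smallskip\noindent
{\bf Claim.} Let $l\in C^{\Amc_1}$ and $0\leq i\leq n$. (a) If $\wt(C)<2^i$, then $C$ holds in $\Bmc$ at both $(i,l,1)$ and $(i,l,2)$. (b) If $i<n$ and $\wt(C)<2^{i+1}$, then it holds at one of them.

\smallskip\noindent
\emph{Proof of claim.} We use induction on $\wt(C)$. For each conjunct $\exists R.D$, fix an $l'\in D^{\Amc_1}$. In (a), let $j$ be arbitrary. In (b), choose $j$ such that the conjuncts $\exists r.D$ with $l'=j$ have total weight below $2^i$. We check that each conjunct holds at $(i,l,j)$. For $\exists r.D$ with $l'=j$, we have $i>0$, and (b) provides a successor $(i-1,j,j')$. For $\exists r.D$ with $l'\neq j$, apply (a) to $(n,l',1)$. For $\exists r^-.D$, apply (a) to $(i+1,l',l)$ if $i<n$, and to $(n,l',3-l)$ if $i=n$.

\smallskip
Let $\Omc$ be a fitting $\Lmc$-ontology without auxiliary symbols. Then $\Amc_1$ violates some $C\sqsubseteq D\in\Omc$ at some $l$, and $\Amc_1\cup\Omc\models D(l)$. By the first negative example, $D$ contains neither $\bot$ nor $H$, and no node in the tree of $L_l\sqcap D$ carries both $L_1$ and $L_2$. As $D$ fails at $l$ in $\Amc_1$, it must contain $G$. So $\Omc\models\exists r.C\sqsubseteq G$, and $\exists r.C$ must fail at $(n,1,1)$ in $\Bmc$. It holds at $1$ in $\Amc_1$, and the claim gives $\|\Omc\|\geq\wt(\exists r.C)\geq2^n$.
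\end{proof}

\section{Conclusion}

For \ELI{} and \ELIb{} with (U)CQ examples, we have determined the size of fitting ontologies and of their finite witnesses up to a constant factor in the top exponent. Deciding existence takes one exponential, writing down an ontology takes two, and doing so without auxiliary symbols takes three.

Point~2 of Theorem~\ref{thm:upper} implies that it is decidable whether a fitting ontology without auxiliary symbols exists, also for queries that are not rooted. We do not know the exact complexity of that problem. It would also be useful to identify classes of examples that admit small fittings. Our lower bounds limit what can be expected, since all but one of the positive ABoxes in $E_n$ are trees, and the remaining one is fixed.

\begin{thebibliography}{99}
\bibitem{BHLS17} F.~Baader, I.~Horrocks, C.~Lutz, and U.~Sattler. \emph{An Introduction to Description Logic}. Cambridge University Press, 2017.
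\bibitem{BO15} M.~Bienvenu and M.~Ortiz. Ontology-mediated query answering with data-tractable description logics. In \emph{Reasoning Web}, 2015.
\bibitem{BCW14} M.~Bodirsky, H.~Chen, and M.~Wrona. Tractability of quantified temporal constraints to the max. \emph{Int.\ J.\ Algebra Comput.} 24(8):1141--1156, 2014.
\bibitem{BK10} M.~Bodirsky and J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J.\ ACM} 57(2), 2010.
\bibitem{Boj02} M.~Boja\'nczyk. Two-way alternating automata and finite models. In \emph{Proc.\ ICALP}, 2002.
\bibitem{CDFL23} B.~ten Cate, V.~Dalmau, M.~Funk, and C.~Lutz. Extremal fitting problems for conjunctive queries. In \emph{Proc.\ PODS}, 2023. arXiv:2206.05080.
\bibitem{FGL25} M.~Funk, M.~Grosser, and C.~Lutz. Fitting description logic ontologies to ABox and query examples. In \emph{Proc.\ KR}, 2025. arXiv:2508.08007.
\bibitem{GL26} M.~Grosser and C.~Lutz. Fitting Horn DL ontologies to ABox and query examples: A tale of simulation quantifiers and finite models. In \emph{Proc.\ KR}, 2026. arXiv:2604.26976.
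\bibitem{HJLR25} S.~Hosemann, J.~C.~Jung, C.~Lutz, and S.~Rudolph. Fitting ontologies and constraints to relational structures. In \emph{Proc.\ KR}, 2025. arXiv:2508.13176.
\bibitem{Lutz08} C.~Lutz. Two upper bounds for conjunctive query answering in $\mathcal{SHIQ}$. In \emph{Proc.\ DL}, 2008.
\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theor.\ Comput.\ Sci.} 32:321--330, 1984.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Assume that every $C^m_a$ is satisfiable with respect to $\Omc$. This holds in particular if $\Amc$ is consistent with $\Omc$. Let
\[ \Theta_i(a)=\{D\in\Omega\mid\Omc\models C^i_a\sqsubseteq D\}. \]
For both points, it suffices to find a model of $\Amc$ and $\Omc$ in which each individual $a$ satisfies no concept from $\Omega\setminus\Theta_m(a)$.

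The sets $\Theta_i(a)$ grow with $i$. So there is an $i$ with $1\leq i\leq m$ and $\Theta_i(a)=\Theta_{i+1}(a)$ for all $a$. By taking a product, we obtain for each $a$ a model of $\Omc$ with an element that satisfies $C^i_a$ and, among the concepts in $\Omega$, exactly those in $\Theta_i(a)$. Name this element $a$. Take the disjoint union of these models and add the edges of $\Amc$. Since $i\geq1$, the result is a model of $\Amc$.

The added edges change the extension of no concept in $\Omega$, by structural induction. Indeed, let $\exists R.D\in\Omega$ and $R(a,b)\in\Amc$, and let $b$ satisfy $D$. By the induction hypothesis, $D\in\Theta_i(b)$. Hence $\exists R.D\in\Theta_{i+1}(a)=\Theta_i(a)$, so $a$ satisfied $\exists R.D$ before the edges were added. The result is thus a model of $\Omc$, and it is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Root each tree of $\Imc$ at its individual, or arbitrarily if it has none. Let $h$ be a match of $p$ in $\Imc$. Remove from $p$ the role atoms that $h$ maps to assertions of $\Amc$, and let $p_0$ be a connected component of the remaining atoms. Then $h$ maps $p_0$ into one tree. Let $e$ be the topmost element of the image, and let the \emph{level} of a term $t$ be the distance of $h(t)$ from $e$. Along each role atom, the level changes by exactly one.

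Identify two terms of the same level $j$ if they are joined by a path in $p_0$ on which the level is always at least $j$. Identified terms have the same image under $h$. Since $p_0$ is connected, all terms of level $0$ are identified. A class of level $j>0$ has a neighboring class of level $j-1$, found on any path to level $0$. It has only one, as any two such neighbors are joined through levels at least $j-1$. All atoms between two classes are mapped to the same edge of $\Imc$, so they have the same role name and direction. The quotient is therefore the tree of an \ELI-concept $C$, and $e\in C^\Imc$.

Put $C(e)$ into $\Gamma$ if $e\in\ind(\Amc)$, and $\exists x\,C(x)$ otherwise, and do so for each component $p_0$. In the first case, the terms of $p_0$ that $h$ maps to individuals are those of level $0$. In the second case there are none. So in any model of $\Amc$, matches of the tests in $\Gamma$ combine to a match of $p$ that agrees with $h$ on all terms that $h$ maps to individuals.

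Finally, $C$ is determined by stating for each atom of $p$ whether it belongs to $p_0$ and, for each role atom of $p_0$, whether the level rises or falls along it. We let $T(p)$ consist of the at most $3^l$ concepts that arise in this way.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We use the standard construction of graph covers from voltage assignments. Let $\Kmc$ be the given interpretation, and let $l$ be one more than its number of cycles of length at most $n$. Then $l\leq z^{O(n)}$. Assign to each edge a uniformly random value in $\mathbb{Z}_l$. The sum along a cycle, with signs according to the directions of its edges, is zero with probability $1/l$. So there is an assignment for which all cycles of length at most $n$ have a non-zero sum.

Define a cover with domain $\Delta^\Kmc\times\mathbb{Z}_l$. Concept names are inherited from the first component, and an edge $(r,d,e)$ with value $v$ gives rise to the edges $(r,(d,u),(e,u+v))$ for all $u\in\mathbb{Z}_l$. A cycle of length at most $n$ in the cover projects to a closed walk in $\Kmc$ that has sum zero and never immediately reverses an edge. This walk is not a cycle, so it repeats an element and splits into two closed walks, each of which contains a cycle.

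Thus, if all cycles of $\Kmc$ have length at least $g$, then all cycles of the cover have length at least $\min\{2g,n+1\}$. After $\lceil\log_2(n+1)\rceil$ rounds, no cycle of length at most $n$ remains. Each round raises the size to a power $O(n)$, so the final size is $z^{n^{O(\log n)}}\leq z^{2^{O(n)}}$.
\end{proof}

\end{document}
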